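\documentclass[aps,preprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{Onset, termination and mismatch tolerance of Rabi oscillations between parametrically driven patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A localized parametric drive sustains a localized pattern in a damped nonlinear medium. Simulations have shown that two such drives in antiphase pass the pattern back and forth, an effect so far explained only by two-site models. Here we prove that these Rabi oscillations exist in the continuum nonlinear Schr\"odinger equation. They bifurcate from the first instability for every width and separation of the drives, and for almost every damping and detuning. For distant drives near a supercritical threshold, which we show includes narrow Gaussian drives, we obtain a sharp phase diagram. The oscillation is unique and attracting. It ends in a saddle-node bifurcation on an invariant circle, and not at an exceptional point. We give closed forms for the transition curve, the divergence of the period and the largest admissible mismatch. Antiphase is not required: a phase lag $\theta$ produces stable oscillations at a fraction $\theta/\pi$ of all large separations.
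\end{abstract}
\maketitle

Patterns in driven, lossy media persist because the energy they absorb compensates the energy they dissipate. Faraday waves are a standard example. When the forcing is confined to a small region, the pattern is confined too~\cite{Urra,Marin}, and one can ask how two such patterns interact. Humire, Joglekar and Garc\'ia-\~Nustes~\cite{HJG} simulated two Gaussian drives of opposite sign and made three observations. The pattern oscillates between the drives, the period diverges at a transition to steady patterns, and the oscillation survives unequal drive amplitudes. They likened the transition to parity-time ($\mathcal{PT}$) symmetry breaking. Their analytical support was the linear stability of a two-site discretization.

Much has since been learned about systems of a few modes. Two coupled parametric oscillators show persistent beats, which depend on the relative pump phase and lock at strong pumping~\cite{Bello,Strinati,Roy}. Exactly solvable versions with a continuous symmetry were found recently~\cite{Chen}. In the mean-field nonreciprocal Ising model, oscillations begin at a Hopf bifurcation and end at a saddle-node on an invariant circle (SNIC)~\cite{Avni}. The symmetric planar normal form is that of the $1{:}4$ resonance, whose limit cycles have a long literature~\cite{AGP}. All of these works take the modes and their coupling as given. In the continuum problem there is no trap that defines a mode: the drives create the patterns, and damped waves couple them. We know of no proof of any of the three observations in that setting.

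In this paper we establish all three for the partial differential equation. Existence is proved for arbitrary drive width and separation. Stability, the transition and the mismatch tolerance are determined for distant drives near threshold, with sharp constants. We also find oscillations at every nonzero phase lag. We state the results first and then prove them.

\medskip
\noindent{\it The model.} We consider the parametrically driven, damped nonlinear Schr\"odinger equation on the whole line,
\begin{gather}
\partial_t\psi=-i\nu\psi-i|\psi|^2\psi-i\partial_{xx}\psi-\mu\psi+\gamma(x)\psi^*,\label{pde}\\
\gamma(x)=\gamma_1\,g(x-a)+e^{i\theta}\gamma_2\,g(x+a),\qquad g(x)=e^{-x^2/2\sigma^2},\qquad \gamma_{1,2}=\gamma_0\pm\delta .\nonumber
\end{gather}
Here $\mu>0$ is the damping, $\nu>0$ the detuning, $\delta$ the mismatch and $\theta\in[0,\pi]$ the phase lag. Reference~\cite{HJG} has $\theta=\pi$. The phase space is $H^2(\mathbb R)$, regarded as a real Hilbert space, and $L$ is the linearization at $\psi=0$. For $\theta=\pi$ and $\delta=0$, Eq.~(\ref{pde}) commutes with the map $S\psi(x)=i\psi(-x)$, which obeys $S^2=-1$.

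\begin{theorem}\label{T1}
Let $\theta=\pi$ and $\delta=0$, and fix any $a,\sigma>0$. The following holds for almost every $(\mu,\nu)$.

(i) $L$ is invertible for every $\gamma_0$, so no steady pattern bifurcates from $\psi=0$.

(ii) The infimum $\gamma_H$ of the $\gamma_0>0$ at which $L$ has an unstable eigenvalue is finite.

(iii) There are periodic solutions $\psi_n\to0$, with drives tending to $\gamma_H$ and periods $T_n$ tending to a finite positive limit, such that $|\psi_n|$ depends on time and
\begin{equation}
\psi_n(x,t+T_n/4)=\pm i\,\psi_n(-x,t).\label{swap}
\end{equation}
\end{theorem}

Thus the intensity profile is mirrored exactly after each quarter period.

\medskip
\noindent{\it From oscillating to steady patterns.} To follow the oscillation beyond onset we take $a$ large. We require that one drive alone has an ordinary supercritical threshold, in the following sense.

\smallskip
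(H) For the single drive $\gamma_c\,g(x)$, with some $\gamma_c>0$, the linearization has an algebraically simple eigenvalue $0$ and no other spectrum in $\re\lambda\ge0$. It has a null vector $\phi$ with
\[
\re\int\phi^2dx=1,\qquad b\equiv-\im\int|\phi|^2\phi^2dx>0 .
\]

Let $q=\alpha+ik=\sqrt{-\nu+i\mu}$ with $\alpha,k>0$. We show below that $\phi\sim C_\pm e^{-q|x|}$ as $x\to\pm\infty$, with $C_\pm\neq0$. Define
\begin{equation}
\Lambda=|\Lambda|e^{i\chi}=-2iq\,C_+C_-\,e^{-2qa},\qquad \Omega=|\im\Lambda|,\qquad c=\int g|\phi|^2dx .\label{Lam}
\end{equation}
The reduced drive and the reduced mismatch are
\[
r=c(\gamma_0-\gamma_c)/\Omega,\qquad m=c\,\delta/\Omega .
\]

\begin{proposition}\label{P1}
If $\nu>\mu/\sqrt8$, then (H) holds for all sufficiently small $\sigma$. As $\sigma\to0$, one has $\sqrt{2\pi}\,\sigma\gamma_c\to2|q|$, and both $c\gamma_c$ and $\Lambda e^{2qa}$ tend to $2(\mu^2+\nu^2)/\mu$.
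\end{proposition}

Put $(x_1,\theta_1)=(a,0)$ and $(x_2,\theta_2)=(-a,\theta)$. The amplitude of the pattern at drive $j$ is
\[
\ell_j(\psi)=\re\int e^{-i\theta_j/2}\phi(x-x_j)\,\psi(x)\,dx .
\]
A \emph{Rabi cycle} is a periodic solution along which $(\ell_1,\ell_2)$ winds around the origin, so that the two amplitudes vanish in turn.

In Theorems~\ref{T2}--\ref{T4} we assume (H) and fix any $\eta\in(0,1)$. The drive $\gamma_0$ ranges over a small interval around $\gamma_c$, and we consider solutions that start in a small ball $\mathcal B$ around $0$ in $H^2$. Neither the interval nor the ball depends on $a$.

\begin{theorem}\label{T2}
Let $\theta=\pi$ and $\delta=0$. For all large $a$ with $|\sin\chi|\ge\eta$ there are numbers $r_\pm(a)$, with $r_-\to0$ and $r_+\to2\sqrt2$ as $a\to\infty$, such that the following holds.

(i) A Rabi cycle exists if and only if $r_-<r<r_+$. It is unique and exponentially stable. It attracts all of $\mathcal B$ except the stable manifold of $0$, which has codimension two.

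(ii) The cycle is born at $r_-$ in a supercritical Hopf bifurcation. It ends at $r_+$ in a SNIC bifurcation, which creates four stable steady patterns.

(iii) Its period $T$ satisfies
\begin{equation}
\lim_{a\to\infty}\ \lim_{r\uparrow r_+}\ \Omega\,T\sqrt{r_+-r}=\frac{10\pi}{3\cdot2^{1/4}} .\label{per0}
\end{equation}
\end{theorem}

To leading order, the condition for oscillation is $0<c(\gamma_0-\gamma_c)<2\sqrt2\,|\Lambda\sin\chi|$. Since $\chi=\mathrm{const}-2ka$, the oscillation stops and restarts as the drives are moved apart at a fixed $\gamma_0$ just above $\gamma_c$. The last window lies at $a=(2\alpha)^{-1}\ln[1/(\gamma_0-\gamma_c)]+O(1)$.

\medskip
\noindent{\it Tolerance to unequal drives.} For $|m|<1$, define $w\in(0,\sqrt2\,]$ and $r_*(m)$ by
\begin{equation}
|m|=\tfrac14(2-w^2)\sqrt{w^2+4},\qquad r_*=\tfrac14\,w(w^2+6).\label{tongue}
\end{equation}
The first expression decreases from $1$ to $0$ on this range of $w$.

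\begin{theorem}\label{T3}
Let $\theta=\pi$, fix $m\neq0$, and let $a$ be large with $|\sin\chi|\ge\eta$. If $|m|>1$, there is no Rabi cycle. If $|m|<1$, Theorem~\ref{T2} holds with $r_+\to r_*(m)$, with two steady patterns in place of four, and with the right side of Eq.~(\ref{per0}) replaced by
\begin{equation}
2\pi(w^2+3)\sqrt{\frac{2}{3w(w^2+2)(w^2+4)}} .\label{per}
\end{equation}
\end{theorem}

The largest admissible mismatch is therefore asymptotic to $\Omega/c$. The phase of the drives is much less constrained.

\begin{theorem}\label{T4}
Let $\delta=0$, let $\theta$ be arbitrary, put $\Delta=\sin^2(\theta/2)-\cos^2\chi$, and let $a$ be large. If $\Delta\le-\eta$, there is no Rabi cycle. If $\Delta\ge\eta$ and $\eta/2\le c(\gamma_0-\gamma_c)/|\Lambda|\le\eta$, there is a Rabi cycle, unique and attracting as in Theorem~\ref{T2}(i).
\end{theorem}

The separations with $\Delta>0$ form a periodic set of density $\theta/\pi$.

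\medskip
\noindent{\it Linear modes.} We complexify $L$ by treating $(\psi,\psi^*)$ as independent functions $(u,v)$. Let $z=\lambda+\mu$ with $\re z>0$, and let $q_\pm=\sqrt{-\nu\pm iz}$ with $\re q_\pm>0$. The eigenvalue problem is
\begin{equation}
-u''+q_+^2u=i\gamma v,\qquad -v''+q_-^2v=-i\gamma^*u .\label{eig}
\end{equation}
The operator $R(p)=(p^2-\partial_{xx})^{-1}$ has kernel $e^{-p|x-y|}/2p$. Between two square-integrable weights it has Hilbert--Schmidt norm $O(1/|p|)$. The undriven resolvent has norm at most $1/\re z$. By the Birman--Schwinger principle, the spectrum of $L$ in $\re\lambda\ge-\mu/2$ therefore consists of finitely many eigenvalues, and the resolvent is bounded there for large $|\lambda|$. The eigenvalues are the zeros of the associated Fredholm determinant, with their algebraic multiplicities~\cite{LS}.

We use two standard tools. The first is the Gearhart--Pr\"uss theorem~\cite{Pruss}: in a Hilbert space, a resolvent bound on $\re\lambda\ge-\lambda_0$ implies a semigroup bound $Ce^{-\lambda_0t}$. The constant depends only on $\lambda_0$, the resolvent bound and an a priori growth bound. Such estimates pass from $L^2$ to $H^2$, whose norm is equivalent to the graph norm of $L$.

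The second is the center manifold theorem~\cite{VI,CHT}. Let $\Pi$ be a spectral projection of finite rank with $\|e^{tL}(1-\Pi)\|\le Ce^{-\lambda_0t}$, and let the growth and decay rates on its range be small compared with $\lambda_0$. Then, for nearby drive amplitudes, Eq.~(\ref{pde}) has a local invariant manifold, which is a $C^{10}$ graph over the range of $\Pi$ and the parameters. It respects the isometric linear symmetries of the equation. Each solution that starts small stays within $C\|\psi(0)\|e^{-\lambda_0t/2}$ of a solution on the manifold, as long as the latter stays small. The neighborhoods and bounds depend only on the linear estimates and the size of the nonlinearity.

\smallskip
\noindent{\it Proof of Proposition~\ref{P1}.} Let $\Gamma$ be the integral of the single drive. After rescaling $x$ by $\sigma$, the operator $\sqrt\gamma R(p)\sqrt\gamma$ has kernel $\Gamma\sqrt{n(x)n(y)}\,e^{-p\sigma|x-y|}/2p$, where $n$ is the standard normal density. As $\sigma\to0$, it tends in Hilbert--Schmidt norm to $\Gamma/2p$ times a projection of rank one. The determinant of Eq.~(\ref{eig}) thus tends to $1-\Gamma^2/4q_+q_-$, uniformly on $\re\lambda\ge-\mu/2$.

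Since $(q_+q_-)^2=\nu^2+z^2$, for $\Gamma$ near $2|q|$ the only zero of this limit is the simple zero $z=(\Gamma^4/16-\nu^2)^{1/2}$. It crosses $z=\mu$ at $\Gamma=2|q|$. By Hurwitz's theorem, for small $\sigma$ there is exactly one eigenvalue in the half-plane. It is real by conjugation symmetry, and it vanishes at some $\Gamma$ that tends to $2|q|$.

The null vector solves
\begin{equation}
\phi=i\gamma_cR(q)\,g\phi^* .\label{null}
\end{equation}
Scale it temporarily so that $\sup|\phi|=1$. By Eq.~(\ref{null}), $\phi'$ and $e^{\alpha|x|}\phi$ are bounded uniformly in $\sigma$. Every limit point is then $\phi_0e^{-q|x|}$ with $\phi_0^2=i|q|/q$. Hence
\[
\re\int\phi^2\to\frac{\mu}{|q|^3},\qquad
-\im\int|\phi|^2\phi^2\to\frac{k^2-2\alpha^2}{|q|\,|q+\alpha|^2}.
\]
Because $k^2-\alpha^2=\nu$ and $2\alpha k=\mu$, the second limit is positive exactly when $\nu>\mu/\sqrt8$. After normalization, $C_+C_-\to i|q|^4/q\mu$ and $c\gamma_c\to2|q|^4/\mu$, which gives the stated limits. \hfill$\square$

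\medskip
\noindent{\it The oscillatory onset.} We now prove Theorem~\ref{T1}. Here $\gamma=\gamma_0G$, where $G(x)=g(x-a)-g(x+a)$ is odd and positive for $x>0$. In the sector $S=i$, the function $u$ is even and $v$ is odd. The sector $S=-i$ is its complex conjugate. On the half-line, let $R_N(p)$ and $R_D(p)$ be the Neumann and Dirichlet resolvents, with kernels $(e^{-p|x-y|}\pm e^{-p(x+y)})/2p$. Put
\[
W_{N,D}(p)=\sqrt G\,R_{N,D}(p)\sqrt G,\qquad K(p,p')=W_N(p)\,W_D(p').
\]
The operator $K$ is trace class and holomorphic for $\re p,\re p'>0$. By Eq.~(\ref{eig}), $\lambda$ is an eigenvalue in the sector $S=i$ exactly when $\gamma_0^{-2}$ is an eigenvalue of $K(q_+,q_-)$.

\smallskip
(i) If $L$ has a kernel for some $\gamma_0$, then $K(q,q^*)$ and its conjugate $K(q^*,q)$ share a nonzero eigenvalue. Fix $\rho>0$ and set
\[
p=1+\rho\zeta,\qquad p'=1+\rho/\zeta,\qquad K_1(\zeta)=K(p,p'),\qquad K_2(\zeta)=K(p',p).
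\]
Let $U$ be the component of $\{\zeta\ne0:\re p>0,\ \re p'>0\}$ that contains the positive axis. Each admissible $q$ with $|q-1|=\rho$ corresponds to a point $\zeta\in U$ on the unit circle, where $(p,p')=(q,q^*)$. We claim that $K_1$ and $K_2$ share a nonzero eigenvalue for only countably many $\zeta\in U$. The exceptional set of $q$ is a countable union of compact sets, so the claim and Fubini's theorem give (i).

First let $\zeta>0$. Each $K_j$ is a product of two positive injective operators, so its nonzero eigenvalues are positive, semisimple and infinite in number. They are also simple. Indeed, an eigenvector of $K(p,p')$ with eigenvalue $d^{-2}$, $d>0$, gives a decaying solution of
\[
u''=p^2u+dGv,\qquad v''=p'^2v+dGu,\qquad u'(0)=v(0)=0 .
\]
Two independent ones could be combined so that $u(0)=0$ and $v'(0)=1$. Then $u$ and $v$ would be convex and increasing, which is impossible. The ordered eigenvalues $\varkappa^{(j)}_n(\zeta)$ are therefore real analytic on $(0,\infty)$.

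As $\zeta\downarrow0$, the operators $p'^2W_{N,D}(p')$ tend strongly to $G$, and the other factor of $K_j$ converges in norm to a compact operator. So $p'^2K_1\to W_N(1)G$ and $p'^2K_2\to GW_D(1)$ in norm. The nonzero eigenvalues $\varkappa$ of these limits are the Neumann and the Dirichlet eigenvalues of $-u''+u=\varkappa^{-1}G^2u$. These two infinite sets are disjoint, because the decaying solution is unique up to a factor. Hence no difference $\varkappa_n^{(1)}-\varkappa_l^{(2)}$ vanishes identically. This proves the claim on the positive axis.

We extend it to $U$ by a classical argument of Hartogs. The common zeros of $\det(1-sK_1)$ and $\det(1-sK_2)$ in $U\times\mathbb C$ consist of isolated points and an analytic curve $Z$. The curve avoids $s=0$ and has discrete fibers over $U$. Suppose that $Z\neq\emptyset$, and put
\[
f(\zeta)=\max\{-\ln|s|:(\zeta,s)\in Z\},
\]
with $f=-\infty$ over empty fibers. This function is upper semicontinuous. Near a maximizing point, $Z$ is the zero set of a Weierstrass polynomial in $s$. The mean of $-\ln|s|$ over its roots is harmonic in $\zeta$, lies below $f$, and equals $f$ at the given point. So $f$ is subharmonic and not identically $-\infty$. The set where such a function equals $-\infty$ has zero length. Thus $Z$ has points over uncountably many positive $\zeta$, a contradiction. Hence $Z$ is empty and the claim follows.

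\smallskip
(ii) Suppose that $L$ never has an unstable eigenvalue. Put $z=\gamma_0\xi$ and $G_m=\max G$. Then
\[
h(\xi)=-\gamma_0^{-1/2}\ln\det\big[1-\gamma_0^2K(q_+,q_-)\big]
\]
is holomorphic for $\re\xi>\mu/\gamma_0$. The kernels give $\|W_{N,D}(p)\|_{HS}^2\le\|G\|_2^2/(|p|^2\re p)$. As $\gamma_0\to\infty$, both $|q_\pm|$ and $\re q_\pm$ are of order $\gamma_0^{1/2}$, locally uniformly in $\re\xi>0$. The trace norm of $\gamma_0^2K$ is therefore $O(\gamma_0^{1/2})$, and $\re h$ is locally uniformly bounded below.

For real $\xi>G_m$ we have $\|\gamma_0^2K\|\le G_m^2/\xi^2<1$. So $h=\gamma_0^{-1/2}\sum_n\operatorname{tr}(\gamma_0^2K)^n/n$, and the series is dominated uniformly in large $\gamma_0$. In the integral for each trace, rescale the differences of the $2n$ variables by $\gamma_0^{-1/2}$. The image terms of the kernels are dominated by the direct terms and vanish in the limit. We obtain
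\[
h(\xi)\to\xi^{1/2}\sum_{n\ge1}\frac{\xi^{-2n}}{2\pi n}\int_0^\infty G^{2n}dx\int_{\mathbb R}\frac{ds}{(1+s^4)^n}.
\]
By Montel's theorem this limit extends holomorphically to $\re\xi>0$. But the coefficients of the series are positive, and their $2n$-th roots tend to $G_m$. By Pringsheim's theorem the series is singular at $\xi=G_m$, a contradiction.

\smallskip
(iii) Call $\gamma_0$ marginal if $L$ has an imaginary eigenvalue. We first show that marginal values do not accumulate at any point of $[0,\gamma_H]$. Otherwise, let $\Gamma$ be the least such point. It is positive, because $L$ is strictly dissipative for $\gamma_0<\mu/G_m$. One of the finitely many Puiseux series for the eigenvalues near $\Gamma$ is imaginary along a sequence that tends to $\Gamma$ from one side. It can be written as $\lambda=i\sum_jd_js^j$, with $\gamma_0-\Gamma=\pm s^n$ and real $d_j$. For real $\gamma_0$ on either side of $\Gamma$, its $n$ values form a set invariant under $\lambda\to-\lambda^*$. Just below $\Gamma$ none of them is unstable, so all are imaginary. This contradicts the choice of $\Gamma$.

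It follows that all eigenvalues are stable just below $\gamma_H$. Just above it none is imaginary, and some are unstable. Thus an eigenvalue in the sector $S=i$ crosses at some $i\omega$, and none crosses in the opposite direction. By (i), $\omega\ne0$.

On the center manifold we apply the topological Hopf theorem with cyclic symmetry~\cite{Fiedler,Wu}, in the following form. Let a $C^2$ family of vector fields commute with a linear map $S$ with $S^2=-1$. Let its linearization at $0$ be invertible at a critical parameter and hyperbolic at all other nearby parameters. If the net number of eigenvalues in the sector $S=i$ that cross at $i\omega$ is nonzero, then nonconstant periodic solutions bifurcate. They have periods $T_n\to2\pi/|\omega|$, and a time shift by $T_n/4$ acts on them as $S^{\operatorname{sgn}\omega}$. Neither simplicity nor nonresonance is needed. This gives Eq.~(\ref{swap}).

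Finally, if $|\psi_n|$ were stationary, it would be even in $x$. A subsequence of the normalized $\psi_n$ converges to a nonzero linear solution $\sum_j(u_je^{ij\omega t}+v_j^*e^{-ij\omega t})$. The sum is finite and runs over $j\equiv1\pmod4$, with $u_j$ even and $v_j$ odd. The odd part of its intensity is $2\re\sum_{j,l}u_jv_le^{i(j+l)\omega t}$. For the largest $|j|$ present, the coefficient of $e^{2ij\omega t}$ is $u_jv_j$. By Eq.~(\ref{eig}) this product is not identically zero. So $|\psi_n|$ depends on time for large $n$ in the subsequence. \hfill$\square$

\medskip
\noindent{\it Reduction to a nonreciprocal dimer.} From now on we assume (H). The calculation follows the usual treatment of tunneling in a double well. Equation~(\ref{null}) gives $|\phi|\le Ce^{-\alpha|x|}$ and
\begin{equation}
C_\pm=\frac{i\gamma_c}{2q}\int e^{\pm qy}g(y)\phi^*(y)\,dy .\label{C}
\end{equation}
If $C_+$ vanished, then $\phi(x)=-(i\gamma_c/q)\int_x^\infty\sinh[q(y-x)]\,g\phi^*dy$. This Volterra equation forces $\phi=0$ for large $x$, and hence everywhere. The same applies to $C_-$. So $C_\pm\ne0$.

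Take first $\gamma_1=\gamma_2=\gamma_c$. Write $L=L_0+V_1+V_2$, where $V_j$ is the $j$th drive term, and put $\varepsilon=e^{-2\alpha a}$. Choose $\lambda_0\in(0,\mu/2)$ so that $0$ is the only single-drive eigenvalue in $\re\lambda\ge-\lambda_0$.

Factoring $V_j$ with the weights $g(x-x_j)^{1/2}$ gives a Birman--Schwinger operator with $2\times2$ blocks. Its diagonal blocks are unitarily equivalent to the single-drive operator. Its off-diagonal blocks tend to zero in Hilbert--Schmidt norm as $a\to\infty$, uniformly on $\re\lambda\ge-\lambda_0$. For bounded $\lambda$ this follows from the decay of the kernel, and for large $\lambda$ from the bound $O(1/|q_\pm|)$.

Hence, for large $a$, the operator $L$ has two eigenvalues in $|\lambda|<\lambda_0/2$, and its resolvent is uniformly bounded on the rest of the half-plane. Let $\Pi$ be the projection of rank two for these eigenvalues. By the maximum principle, the resolvent on the range of $1-\Pi$ is bounded in the disk as well. Therefore $\|e^{tL}(1-\Pi)\|\le Ce^{-\lambda_0t}$, with $C$ independent of $a$.

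Let $\phi_j=e^{i\theta_j/2}\phi(x-x_j)$. The single-drive operator is symmetric for the form $\re\int\psi_1\psi_2\,dx$. So $(L_0+V_j)\phi_j=0$ and $\ell_j\circ(L_0+V_j)=0$. It follows that $L\phi_j$ and $\ell_j\circ L$ are $O(\varepsilon)$ in $L^2$. Inverting $L$ on the range of $1-\Pi$ shows that $(1-\Pi)\phi_j$ is $O(\varepsilon)$ in $H^2$, and that $\ell_j\circ(1-\Pi)$ is $O(\varepsilon)$. For the basis $e_l=\Pi\phi_l$ we get
\[
\ell_j(e_l)=\delta_{jl}+o(1),\qquad \ell_j(Le_l)=\ell_j(L\phi_l)+O(\varepsilon^2).
\]
The diagonal elements are $O(\varepsilon^2)$. Dominated convergence and Eq.~(\ref{C}) give the others:
\begin{align*}
\ell_1(L\phi_2)&=\gamma_c\re\Big[e^{i\theta/2}\!\int g(y)\phi^*(y)\phi(y+2a)\,dy\Big]=\kappa_1+o(\varepsilon),&\kappa_1&=\re(e^{i\theta/2}\Lambda),\\
\ell_2(L\phi_1)&=\gamma_c\re\Big[e^{-i\theta/2}\!\int g(y)\phi^*(y)\phi(y-2a)\,dy\Big]=\kappa_2+o(\varepsilon),&\kappa_2&=\re(e^{-i\theta/2}\Lambda).
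\end{align*}

The center manifold theorem now applies uniformly in $a$. Write $\Pi\psi=Xe_1+Ye_2$ and $\mathbf X=(X,Y)$. Put $\lambda_j=c(\gamma_j-\gamma_c)$ and $\hat\lambda=|\lambda_1|+|\lambda_2|$. The manifold is odd in $\mathbf X$, so on it $(1-\Pi)\psi=O(\hat\lambda|\mathbf X|+|\mathbf X|^3)$. We have $\ell_j(V_j\phi_j)=c\gamma_c$ and $\ell_j(-i|\phi_j|^2\phi_j)=-b$, and all overlaps between the two sites tend to zero. Projecting Eq.~(\ref{pde}) therefore gives
\begin{equation}
\dot X=\lambda_1X+\kappa_1Y-bX^3+\mathcal R_1,\qquad
\dot Y=\lambda_2Y+\kappa_2X-bY^3+\mathcal R_2 .\label{red}
\end{equation}
The remainder $\mathcal R$ is odd. As $a\to\infty$ and $\hat\lambda\to0$, its linear Taylor coefficients are $o(\varepsilon+\hat\lambda)$ and its cubic ones are $o(1)$. The rest is $O(|\mathbf X|^5)$, with uniform derivative bounds. For $\theta=\pi$ and $\delta=0$, the map $S$ acts on $\mathbf X$ as a quarter turn, and Eq.~(\ref{red}) commutes with it exactly.

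In a fixed disk, Eq.~(\ref{red}) gives
\[
\tfrac12\tfrac{d}{dt}|\mathbf X|^2\le C(\varepsilon+\hat\lambda)|\mathbf X|^2-\tfrac b4|\mathbf X|^4 .
\]
So solutions that start in a fixed ball $\mathcal B$ stay small and converge exponentially to orbits of Eq.~(\ref{red}). These orbits enter a disk of radius $O((\varepsilon+\hat\lambda)^{1/2})$. On the manifold $(\ell_1,\ell_2)=\mathbf X+o(|\mathbf X|)$. Rabi cycles are thus exactly the closed orbits of Eq.~(\ref{red}) around the origin.

Lastly, take any small $\varrho$ with $\varepsilon+\hat\lambda=O(\varrho)$. Measure $\mathbf X$ in units of $\sqrt{\varrho/b}$, time in units of $1/\varrho$, and $\lambda_j$ in units of $\varrho$. The absorbing disk is then bounded. On it, $\mathcal R\to0$ in $C^5$ as $a\to\infty$ and $\varrho\to0$, jointly in the state and the parameters.

\medskip
\noindent{\it Dynamics of the dimer.} For $\theta=\pi$ we have $\kappa_2=-\kappa_1=\im\Lambda$. Take $\varrho=\Omega$, and reverse the sign of $Y$ if necessary. The limiting system is
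\begin{equation}
\dot X=(r+m)X-Y-X^3,\qquad \dot Y=X+(r-m)Y-Y^3 .\label{dimer}
\end{equation}
A quarter turn reverses the sign of $m$, so we take $m\ge0$.

Write the vector field as $\mathbf F=\mathbf F_1+\mathbf F_3$, the sum of its linear and cubic parts. Put $J=\mathbf X\times\mathbf F$ and $D=\mathbf F_1\times\mathbf F_3$. Any $2\times2$ matrix $M$ obeys $M\mathbf X\times\mathbf F+\mathbf X\times M\mathbf F=(\operatorname{tr}M)\,\mathbf X\times\mathbf F$. Taking for $M$ the Jacobian, with $M\mathbf X=\mathbf F_1+3\mathbf F_3$, we find
\begin{equation}
\dot J=J\dv\mathbf F+2D .\label{J}
\end{equation}
In terms of the polar angle $\varphi$,
\begin{equation}
\dot\varphi=\frac{J}{|\mathbf X|^2}=1-m\sin2\varphi+\tfrac14|\mathbf X|^2\sin4\varphi,\qquad \dv\mathbf F=2r-3|\mathbf X|^2 .\label{ang}
\end{equation}
In particular, $J$ does not depend on $r$, and $J>0$ on the axes.

We have $D=X^4+(r-m)X^3Y-(r+m)XY^3+Y^4$. With $s=Y/X-X/Y$, this reads
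\[
D/(XY)^2=s^2+2-rs-m\operatorname{sgn}(XY)\sqrt{s^2+4}.
\]
The function $(s^2+2-rs)/\sqrt{s^2+4}$ has its minimum where $s^3+6s=4r$, and its value there is $\frac14(2-s^2)\sqrt{s^2+4}$. For $m<1$ and $r\ge0$, the form $D$ is therefore positive definite exactly when $r<r_*(m)$. We treat three cases with $m<1$.

\smallskip
(a) \emph{For $0<r<r_*$, one hyperbolic cycle attracts all nonzero orbits.} This is a known criterion for systems with a homogeneous nonlinearity (see Ref.~\cite{HLL} and the references there), and the proof is short. Equilibria satisfy $D=0$, so the origin is the only one, and it is a source. By the Poincar\'e--Bendixson theorem, each other orbit tends to a cycle around it. Any such cycle meets an axis, so $J>0$ all along it by Eq.~(\ref{J}). Then $\oint\dv\mathbf F\,dt=-2\oint(D/J)\,dt<0$, and the cycle is hyperbolic and attracting. Two such cycles would have a nonattracting one between them, so there is only one.

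\smallskip
(b) \emph{At $r=r_*$ there is a SNIC.} It is easy to see that equilibria appear here. We must show that they appear on the cycle and not beside it.

Define $\tau>1$ by $\tau-1/\tau=w$, and put $\beta=(\tau-\tau^{-3})/2$. Equation~(\ref{tongue}) gives $r_*+m=\tau+\beta$ and $r_*-m=\tau^2\beta-1/\tau$. With $X=\sqrt\beta\,A$ and $Y=\tau\sqrt\beta\,B$, the system becomes
\begin{equation}
\dot A=\tau(A-B)+\beta(A-A^3),\qquad \dot B=\tau^{-1}(A-B)+\tau^2\beta(B-B^3).\label{AB}
\end{equation}
Now $D\ge0$. For $m>0$ it vanishes only on the line $A=B$, so the nonzero equilibria are $\pm P$, with $P=(1,1)$. For $m=0$ their quarter turns are also equilibria. Let $n=2$ or $4$ be the number of these points. On the line $A=B$,
\begin{equation}
A\dot B-B\dot A=\beta(\tau^2-1)A^2(1-A^2),\label{ray}
\end{equation}
so $J>0$ between $0$ and $P$, and $J<0$ beyond $P$.

The Jacobian at $P$ has the null vector $(1,\tau^{-4})$. Its other eigenvalue is $\tau^{-3}-\tau^3<0$, with eigenvector $(1,\tau^2)$. The linear form $l_3=B-\tau^2A$ vanishes on this eigenvector and obeys
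\begin{equation}
\dot l_3=\tau^2\beta\,(B-A)(3-A^2-AB-B^2).\label{l3}
\end{equation}
Changing $r$ adds $(r-r_*)(A,B)$ to the vector field. On the center manifold of $P$, the coordinate $\Xi=l_3-l_3(P)$ thus satisfies $\dot\Xi=c_0(r_*-r)+c_2\Xi^2+\cdots$, with
\begin{equation}
c_0=\tau^2-1,\qquad c_2=\frac{3\tau^2\beta(1-\tau^{-8})}{(\tau^2-\tau^{-4})^2},\qquad
c_0c_2=\frac{3w(w^2+2)(w^2+4)}{2(w^2+3)^2}.\label{cc}
\end{equation}
So $P$ is a nondegenerate saddle-node.

To control the global flow, consider the hexagon with vertices
\[
\pm(1,1),\qquad \pm(0,1-\tau^{-4}),\qquad \pm(\tau^{-2}-1,0).
\]
It lies in the square $|A|,|B|\le1$. Let $E$ be the even function, positively homogeneous of degree one, that equals $1$ on its boundary. We claim that $E$ increases strictly along orbits in $0<E<1$. By symmetry there are three sectors to check.

In the sector $0\le A\le B$, the function $E$ is a positive multiple of $l_1=\tau^4B-A$. On the edge $(A,B)=(1-s,1-\tau^{-4}s)$, $0\le s\le1$,
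\[
\dot l_1=\beta s^2\big[3(1-\tau^{-2})-s(1-\tau^{-6})\big]\ge0 .
\]
The linear part of $\dot l_1$ is $l_0=(\tau^3-\tau)(A-B)+\beta(\tau^6B-A)$. It equals $\beta(\tau^6-1)$ at $(1,1)$ and $\frac12\tau(\tau^2-1)(\tau^4+\tau^2-2)$ at $(0,1)$, so it is positive in the sector. At $E$ times a point of the edge, $\dot l_1=E(1-E^2)\,l_0|_{\rm edge}+E^3\,\dot l_1|_{\rm edge}>0$.

In the sector $A\le0\le B$, the function $E$ is a positive multiple of $l_2=B-(1+\tau^{-2})A$. Equation~(\ref{AB}) gives $\dot l_2\ge\tau(B-A)>0$.

In the sector $A\le B\le0$, it is a positive multiple of $l_3$. By Eq.~(\ref{l3}), $\dot l_3>0$ except on the line $A=B$, which orbits cross transversally by Eq.~(\ref{ray}). This proves the claim. Consequently the set $E<1$ is invariant backward in time, and every orbit in it comes from the origin.

Next, every nonzero orbit tends to a saddle-node. By Eq.~(\ref{J}), either $J\le0$ always or $J>0$ from some time on. In the first case the orbit cannot cross an axis, so $\varphi$ converges. In the second case, suppose that $\varphi\to\infty$. By Eq.~(\ref{ray}) the orbit visits $E<1$ at arbitrarily late times, so it never leaves this set. But $E$ gains at least a fixed amount on each passage through the second sector, which is impossible. So $\varphi$ converges in both cases. The limit set then lies on a ray and excludes the origin. A ray carries at most one nonzero equilibrium, so the limit set is that equilibrium.

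The outgoing separatrix of $P$ leaves along $-(1,\tau^{-4})$, with $J>0$. It does not come from the origin, so it never enters $E<1$, nor the quarter turn of this set when $m=0$. By Eq.~(\ref{ray}) it cannot cross the next ray that carries a saddle-node. It therefore ends at that saddle-node.

It arrives along the center direction. To see this, consider the two orbits that reach $P$ along the direction $(1,\tau^2)$. The outer one has $J<0$. The inner one ends in the region $0<B<A<1$, where $E$ increases to $1$ by Eq.~(\ref{l3}), so it lies in $E<1$. Neither of them, nor any of their images under the symmetry, can be the separatrix.

We can now apply the theorem on saddle-node loops~\cite{Kuz} in the quotient by the symmetry. For a closed chain of nondegenerate, transversally stable saddle-nodes joined along their center directions, it states the following. Each $C^5$-close symmetric family has a critical value $r_+$ near $r_*$ and a trapping neighborhood of the chain. For $r$ just below $r_+$, all orbits in this neighborhood tend to one hyperbolic cycle. For $r=r_+$ and just above, they tend to equilibria, and $n$ of these are sinks when $r>r_+$. The period is dominated by the $n$ slow passages,
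\begin{equation}
T\sim n\int_{-\infty}^{\infty}\frac{d\Xi}{c_0(r_+-r)+c_2\Xi^2}=\frac{n\pi}{\sqrt{c_0c_2(r_+-r)}},\label{T}
\end{equation}
where $c_0c_2$ depends continuously on the family. Since the origin is a hyperbolic source, compactness shows that all nonzero orbits in the absorbing disk still enter the trapping neighborhood.

\smallskip
(c) \emph{For $r>r_*$, no nearby odd vector field has a cycle around the origin.} Keep the function $E$ from (b). In each closed sector we now have $\dot l_j\ge(r-r_*)l_j$ for $E\le1$. So there is an $E_0>1$ such that $E$ increases strictly in $0<E\le E_0$, for Eq.~(\ref{dimer}) and for all $C^1$-close odd fields. A cycle must therefore lie in $E\ge E_0$. In that part of the absorbing disk, $J<0$ on the ray through $P$ and $J>0$ on the axes. A closed orbit around the origin would have to cross both in the same sense, so none exists.

\medskip
\noindent{\it Return to the continuum.} We now prove Theorems~\ref{T2} and~\ref{T3}. The condition $|\sin\chi|\ge\eta$ makes $\Omega$ comparable to $\varepsilon$.

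For $|r|\ge R$, with $R$ a large constant, take $\varrho=|r|\Omega$. The rescaled Eq.~(\ref{red}) is then close to $\dot X=\pm X-X^3$, $\dot Y=\pm Y-Y^3$, with the sign of $r$. These are gradient fields with hyperbolic equilibria and no saddle connections. They are structurally stable, so there is no cycle.

For $|r|\le R$, take $\varrho=\Omega$. The rescaled field converges to Eq.~(\ref{dimer}), uniformly in $r$. If $m>1$, Eq.~(\ref{ang}) gives $\dot\varphi=1$ on the axes and $\dot\varphi=1-m<0$ on the diagonal $\varphi=\pi/4$. These signs persist and exclude a cycle around the origin.

Let $m<1$. At $r=0$ the origin has eigenvalues $\pm i\sqrt{1-m^2}$. It attracts every orbit, since $D>0$ and $\dv\mathbf F<0$ away from it. For an odd field, the first Lyapunov coefficient has the sign of the mean of $\dv\mathbf F_3=-3|\mathbf X|^2$ over a linear orbit. The Hopf bifurcation is thus nondegenerate and supercritical. It persists at some $r_-\to0$ and accounts for all orbits when $r$ is near $0$.

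Case (b) accounts for $r$ near $r_*$. The remaining compact ranges of $r$ are covered by negative divergence for $r<0$, by the structurally stable portrait (a), and by (c). Equations~(\ref{cc}) and~(\ref{T}) give Eq.~(\ref{per}) for $n=2$, and Eq.~(\ref{per0}) for $n=4$ and $w=\sqrt2$. Exponential convergence to the center manifold transfers stability and attraction to Eq.~(\ref{pde}). \hfill$\square$

\smallskip
For Theorem~\ref{T4}, take $\varrho=|\Lambda|$ and put $r'=c(\gamma_0-\gamma_c)/|\Lambda|$. The limiting system is
\[
\dot X=r'X+k_1Y-X^3,\qquad \dot Y=r'Y+k_2X-Y^3,\qquad k_{1,2}=\cos(\chi\pm\theta/2).
\]
Here $k_1k_2=-\Delta$, so $|k_j|\ge\eta$ in both cases of the theorem.

If $\Delta\le-\eta$, then $\dot\varphi$ takes the values $k_2$ and $-k_1$ on the two axes, and these have opposite signs. This excludes Rabi cycles for bounded $r'$. Large $|r'|$ is treated as above.

If $\Delta\ge\eta$, we may assume that $k_2>0>k_1$. Then $J>0$ on the axes, the origin is a source for $r'>0$, and
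\[
D=k_2X^4-k_1Y^4+r'XY(X^2-Y^2)\ge\tfrac14(2\eta-r')|\mathbf X|^4 .
\]
The argument of (a) applies for $\eta/2\le r'\le\eta$. Its conclusion persists uniformly, because the set of these $(r',k_1,k_2)$ is compact. \hfill$\square$

\medskip
\noindent{\it Discussion:} Each drive locks the phase of its own pattern, and the wave it emits reaches the other drive with the extra phase $\chi$. The lag $\theta/2$ is added to this phase in one direction and subtracted in the other. The two couplings can therefore have opposite signs, although the medium is reciprocal. In this way Eq.~(\ref{pde}) realizes the Hopf and SNIC scenario of the nonreciprocal Ising model~\cite{Avni}, with coefficients fixed by the mode of a single drive.

The results also delimit the $\mathcal{PT}$ analogy proposed in Ref.~\cite{HJG}. The period diverges with exponent $1/2$, as it does in a linear $\mathcal{PT}$ dimer. However, the two leading eigenvalues of the quiescent state, $\Omega[r\pm i\sqrt{1-m^2}+o(1)]$, remain distinct at the transition, and so do those of the new steady patterns. The exceptional point lies instead at $|m|=1$, where it sets the mismatch tolerance.

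Theorem~\ref{T1} covers all drive geometries, but it asserts neither the stability nor the direction of the bifurcating solutions. Theorems~\ref{T2}--\ref{T4} concern distant drives near threshold and need (H), which we have proved for narrow drives. The values $\mu=0.1$ and $\nu=0.32$ of Ref.~\cite{HJG} satisfy the inequality in Proposition~\ref{P1}, but we have not verified (H) at the width $\sigma=3$ used there. The drifting and chaotic states reported for wider drives are not addressed here.

\begin{thebibliography}{99}
\bibitem{Urra} H. Urra \emph{et al.}, Localized Faraday patterns under heterogeneous parametric excitation, arXiv:1702.02683.
\bibitem{Marin} J. F. Mar\'in \emph{et al.}, Drift instabilities in localised Faraday patterns, arXiv:2112.03866.
\bibitem{HJG} F. R. Humire, Y. N. Joglekar, and M. A. Garc\'ia-\~Nustes, Rabi oscillations of dissipative structures effected by out-of-phase parametric drives, arXiv:1905.03896.
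\bibitem{Bello} L. Bello, M. Calvanese Strinati, E. G. Dalla Torre, and A. Pe'er, Persistent coherent beating in coupled parametric oscillators, arXiv:1901.06202.
\bibitem{Strinati} M. Calvanese Strinati, L. Bello, A. Pe'er, and E. G. Dalla Torre, Theory of coupled parametric oscillators beyond coupled Ising spins, arXiv:1901.07372.
\bibitem{Roy} A. Roy \emph{et al.}, Non-dissipative non-Hermitian dynamics and exceptional points in coupled optical parametric oscillators, arXiv:2009.07522.
\bibitem{Chen} S. Chen and A. A. Clerk, Quantum limit cycles with continuous symmetries from coherent parametric driving: exact solutions and many-body extensions, arXiv:2604.25864.
\bibitem{Avni} Y. Avni, M. Fruchart, D. Martin, D. Seara, and V. Vitelli, Dynamical phase transitions in the nonreciprocal Ising model, arXiv:2409.07481.
\bibitem{AGP} M. J. \'Alvarez, A. Gasull, and R. Prohens, Proc. Amer. Math. Soc. \textbf{136}, 1035 (2008), and references therein.
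\bibitem{LS} Y. Latushkin and A. Sukhtayev, Math. Model. Nat. Phenom. \textbf{5}(4), 269 (2010).
\bibitem{Pruss} J. Pr\"uss, Trans. Amer. Math. Soc. \textbf{284}, 847 (1984); for explicit constants, B. Helffer and J. Sj\"ostrand, From resolvent bounds to semigroup bounds, arXiv:1001.4171.
\bibitem{VI} A. Vanderbauwhede and G. Iooss, Dynamics Reported (New Series) \textbf{1}, 125 (1992).
\bibitem{CHT} X.-Y. Chen, J. K. Hale, and B. Tan, J. Differential Equations \textbf{139}, 283 (1997).
\bibitem{Fiedler} B. Fiedler, \emph{Global Bifurcation of Periodic Solutions with Symmetry}, Lecture Notes in Mathematics 1309 (Springer, 1988).
\bibitem{Wu} J. Wu, Trans. Amer. Math. Soc. \textbf{350}, 4799 (1998).
\bibitem{HLL} J. Huang, H. Liang, and J. Llibre, J. Differential Equations \textbf{265}, 3888 (2018).
\bibitem{Kuz} Yu. A. Kuznetsov, \emph{Elements of Applied Bifurcation Theory}, 3rd ed. (Springer, 2004), Sec. 7.1.
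\end{thebibliography}

\end{document}
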